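\documentclass[preprint,amsmath,amssymb,aps,prc]{revtex4-1}
\newcommand{\CE}{{\cal E}}
\newcommand{\bxi}{\bar\xi}
\newcommand{\xit}{\xi_{\rm tot}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A Sharp Nonlinear Bound on the Chiral Plasma Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the magnetic energy that the chiral plasma instability can produce, allowing for arbitrary three-dimensional fields, flows and distributions of the chiral chemical potential, and treating the back-reaction of the anomaly exactly. The tool is an effective potential that counts only the chiral imbalance above a threshold $\bxi(t)$, which is fixed by the sources and the chirality flipping rate. We prove that the seed energy, plus any work supplied from outside, is multiplied by at most $\exp\int\bxi^2dt/2\sigma$, where $\sigma$ is the conductivity. This exponent is optimal for every pumping history. It is approached when the chemical potential has a weak spatial ripple, and it exceeds the exponent of a uniform plasma unless $\bxi$ is constant. For a uniform plasma at rest we also prove that the electron mass confines the inverse cascade to microscopic lengths, whatever the spectrum of the seed.
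\end{abstract}

\maketitle

\section{Introduction}

The chiral anomaly allows a plasma to carry a current along a magnetic field when its right- and left-handed electrons have different chemical potentials \cite{Vilenkin}. This current makes helical fields grow \cite{Joyce,Akamatsu}, and it has been proposed as the origin of both primordial and magnetar fields \cite{Joyce,Ohnishi,Dvornikov,Sigl}. Working against it is the electron mass, which erases the imbalance \cite{Grabowska}. Kaplan, Reddy and Sen \cite{KRS} studied the competition by constructing an effective potential for one helical mode in a homogeneous plasma at rest. They found that energy conservation prevents runaway growth, and that in a neutron star a small imbalance disappears before the mode can grow. They left open whether a large imbalance, an inverse cascade, spatial gradients or turbulence could change this conclusion.

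These effects have since been examined by a combination of estimates and simulations. The inverse cascade, already known for a uniform chemical potential \cite{Boyarsky,Hirono}, has been followed in chiral magnetohydrodynamics (MHD) \cite{Rogachevskii,Brandenburg}, and the energy budget of those equations has been worked out \cite{Pavlovic,Armstrong}. Schober, Rogachevskii and Brandenburg \cite{Schober} simulated an inhomogeneous chemical potential and compared the growth rate with the linear rate at its instantaneous maximum. Closest to the present work, Skoutnev and Beloborodov \cite{SB} estimated when flipping suppresses a dynamo driven by a uniform source, and confirmed their criterion numerically. Their estimate uses the balance between source and flipping as a ceiling on the chemical potential. In the nonlinear equations there is no such ceiling: the field itself produces chirality \cite{Fujita}, and the instability might feed on that. We know of no earlier bound on the amplification that controls this feedback.

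In this article we derive such a bound, Eq.~(\ref{main}). It holds for every smooth solution, with no restriction on the geometry, the strength of the field or the size of the imbalance. We then show that its exponent cannot be lowered, and that a calculation with a uniform chemical potential underestimates the largest possible growth. Finally we answer the question of Ref.~\cite{KRS} about the inverse cascade within the homogeneous model in which it was posed. Our method combines the energy estimates of dynamo theory (see, e.g., Ref.~\cite{Kaiser}) with two standard devices from the theory of differential equations, relative entropy \cite{Dafermos} and truncation at a level \cite{Stampacchia}.

\section{Chiral Current and Chiral Charge}

We use the conventions of Ref.~\cite{KRS}. The chiral magnetic current is $\xi\vec B$, with $\xi=2\alpha\mu_5/\pi$, and $\mu_5=(\mu_+-\mu_-)/2$ includes the weak mean field $\phi_5$. The plasma fills a periodic box of any size, and brackets denote volume averages. All fields are taken to be smooth on the time interval considered. Maxwell's equations read
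\begin{equation}
\partial_t\vec B=-\nabla\times\vec E\ ,\qquad
\nabla\times\vec B-\epsilon\,\partial_t\vec E=\vec J=\vec J_c+\xi\vec B\ .
\label{maxwell}
\end{equation}
We treat two cases together. For $\epsilon=0$ the displacement current is dropped, as in MHD, and the plasma moves with an arbitrary velocity $\vec u$. For $\epsilon=1$ it is kept and $\vec u=0$. Of the conduction current we require only that
\begin{equation}
(\vec E+\vec u\times\vec B)\cdot\vec J_c\ \ge\ \sigma E_\parallel^2\ ,
\label{ohm}
\end{equation}
where $E_\parallel$ is the component of $\vec E$ along $\vec B$. Thus $\sigma>0$ is a lower bound on the conductivity along the field, and Hall and ambipolar effects are allowed.

Let $\rho>0$ be the baryon density, with $\partial_t\rho+\nabla\cdot(\rho\vec u)=0$, and write the chiral charge density as $n_5=(2\alpha/\pi)\rho y$. With $D_t=\partial_t+\vec u\cdot\nabla$ the anomaly equation is
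\begin{equation}
\rho D_ty=\vec E\cdot\vec B-\nabla\cdot\vec j+q(\xi;\vec x,t)\ .
\label{anomaly}
\end{equation}
Here $\vec j$ is the diffusion current and $q$ is the net production by weak reactions and by flipping. The equation of state is $y=Y(\xi;\vec x,t)$, where the explicit arguments stand for the local density, temperature and $\phi_5$. We assume
\begin{equation}
\chi\equiv\rho\,\frac{\partial Y}{\partial\xi}>0\ ,\qquad
\frac{\partial q}{\partial\xi}\le0\ ,\qquad \vec j\cdot\nabla\xi\le0\ .
\label{thermo}
\end{equation}
These say that the susceptibility is positive, that reactions oppose a change of $\xi$, and that diffusion runs downhill.\footnote{For $\epsilon=0$ one may read $\vec E$ as the electrochemical field $\vec E+\nabla\mu/e$, with $\mu=(\mu_++\mu_-)/2$. This leaves Faraday's law unchanged and absorbs the divergence of the chiral separation current into $\vec E\cdot\vec B$. In models that keep that current as an independent term \cite{Autonomous}, it must be counted as a source. Chiral vortical currents and cross-diffusion are not included.}

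Without fields or diffusion, a fluid element with $\xi=\nu$ would change its value of $\xi$ at the rate
\begin{equation}
v(\nu)=\frac{q(\nu)-\rho D_tY(\nu)}{\chi(\nu)}\ ,
\label{drift}
\end{equation}
where $D_tY$ is taken at fixed $\nu$. We describe the microphysics by a source strength $S(t)\ge0$ and a flipping rate $\Gamma$ such that
\begin{equation}
{\rm sgn}(\nu)\,v(\nu)\ \le\ S(t)-\Gamma|\nu|
\label{hyp}
\end{equation}
at every point, for all $\nu$ between zero and the local value of $\xi$. Equations~(\ref{maxwell})--(\ref{hyp}) are all that we assume. In particular we need no equation of motion for $\vec u$.

Condition (\ref{hyp}) is easy to check in the cases of interest. For small asymmetry, $\rho Y=\chi\,(\xi-\xi_w)$ with $\xi_w=2\alpha\phi_5/\pi$, and $q=\chi\,(s-\xi/\tau_m)$, where $s$ is the weak source and $\tau_m$ the flipping time. Setting $\theta=D_t\ln(\chi/\rho)$, we find
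\begin{equation}
v=s+D_t\xi_w+\theta\xi_w-\left(\tau_m^{-1}+\theta\right)\nu\ .
\label{vlin}
\end{equation}
We may therefore take $S=\max|s+D_t\xi_w+\theta\xi_w|$ and $\Gamma=\min(\tau_m^{-1}+\theta)$. The usual equations of incompressible chiral MHD, including those of Ref.~\cite{SB}, are the case $\theta=\xi_w=0$. A static weak potential in a static medium does not contribute to $S$, whatever its profile.

For large asymmetry, consider cold electrons at rest with fixed density $\mu^3/3\pi^2$, static $\phi_5$ and no source. Their Fermi momenta obey $k_+^3+k_-^3=2\mu^3$, and $\mu_5=\phi_5+(k_+-k_-)/2$. Since $k^{-2}$ is a convex function of $k^3$,
\begin{equation}
\frac{d\mu_5}{dn_5}=\frac{\pi^2}{2}\left(\frac1{k_+^2}+\frac1{k_-^2}\right)\ge\frac{\pi^2}{\mu^2}\ ,
\qquad\text{so}\qquad \chi\le\frac1\lambda\ ,\quad \lambda\equiv\frac{4\alpha^2}{\mu^2}\ .
\label{cold}
\end{equation}
Hence Eq.~(\ref{hyp}) holds with $S=0$ and $\Gamma=1/\tau_m$, provided flipping is no slower than in linear response, ${\rm sgn}(\xi)\,q\le-|\xi|/\lambda\tau_m$.

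\section{An Effective Potential for Arbitrary Fields}

\subsection{General analysis}

Define a spatially uniform threshold $\bxi(t)\ge0$ by
\begin{equation}
\frac{d\bxi}{dt}=S-\Gamma\bxi\ ,
\label{threshold}
\end{equation}
with any initial value $\bxi(0)\ge0$. The actual $|\xi|$ need not stay below $\bxi$. Any excess, however, has to be paid for by the field, and this is the fact we shall use. Let $\xi_c=\max(-\bxi,\min(\bxi,\xi))$ be $\xi$ clipped at the threshold. We define the excess chiral energy per baryon and the effective potential by
\begin{equation}
r=\int_{\xi_c}^{\xi}d\nu\,\left[y-Y(\nu)\right]\ ,\qquad
V=\CE+\av{\rho r}\ ,\qquad \CE=\tfrac12\av{B^2+\epsilon E^2}\ .
\label{V}
\end{equation}
Because $Y$ is increasing, $r\ge0$. It vanishes for $|\xi|\le\bxi$, and it is continuously differentiable across $|\xi|=\bxi$. For constant $\chi$ one has $\rho r=\chi(\xi-\xi_c)^2/2$. When $\bxi=0$, $\rho r$ is the full chiral energy $\int\mu_5\,dn_5$, and for a single helical mode $V$ is then the conserved energy of Ref.~\cite{KRS}, up to a constant.

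We first follow $r$ along the flow. Where $\xi>\bxi$, the integrand in Eq.~(\ref{V}) vanishes at the upper limit, so
\begin{equation}
D_tr=(\xi-\bxi)D_ty-\dot{\bxi}\left[y-Y(\bxi)\right]-\int_{\bxi}^{\xi}d\nu\,D_tY(\nu)\ .
\end{equation}
Inserting Eq.~(\ref{anomaly}) and $\rho[y-Y(\bxi)]=\int_{\bxi}^\xi\chi\,d\nu$ gives
\begin{equation}
\rho D_tr=(\xi-\bxi)\left(\vec E\cdot\vec B-\nabla\cdot\vec j\right)
+\int_{\bxi}^{\xi}d\nu\left[q(\xi)-\rho D_tY(\nu)-\dot{\bxi}\,\chi(\nu)\right]\ .
\label{rdot}
\end{equation}
In the integral $q(\xi)\le q(\nu)$. By Eqs.~(\ref{drift}), (\ref{hyp}) and (\ref{threshold}) the integrand is therefore at most
\begin{equation}
\chi(\nu)\left[v(\nu)-\dot{\bxi}\right]\le-\Gamma\chi(\nu)\,(\nu-\bxi)\le0\ .
\end{equation}
Where $\xi<-\bxi$ the same argument applies after reversing the signs of $\xi$, $y$, $q$, $\vec j$ and $\vec E\cdot\vec B$. Thus, everywhere,
\begin{equation}
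\rho D_tr\le(\xi-\xi_c)\left(\vec E\cdot\vec B-\nabla\cdot\vec j\right)\ .
\end{equation}
We average this and integrate the diffusion term by parts. The gradient of $\xi-\xi_c$ equals $\nabla\xi$ where $|\xi|>\bxi$ and vanishes almost everywhere else, so by Eq.~(\ref{thermo}) that term is not positive. Using the continuity equation for $\rho$, we obtain
\begin{equation}
\frac{d}{dt}\av{\rho r}\le\av{(\xi-\xi_c)\,\vec E\cdot\vec B}\ .
\label{chiralbudget}
\end{equation}

For the field, Poynting's theorem gives $\dot\CE=-\langle\vec E\cdot\vec J\rangle$, and with Eq.~(\ref{ohm}) this becomes
\begin{equation}
\dot\CE\le P-\av{\sigma E_\parallel^2+\xi\,\vec E\cdot\vec B}\ ,\qquad
P=-\av{\vec u\cdot(\vec J\times\vec B)}\ .
\label{poynting}
\end{equation}
Here $P$ is the power that the flow delivers against the Lorentz force. The work of any further current can be added to $P$. So can the incoming Poynting flux, if the box is replaced by a container through whose wall $\vec u$ and $\vec j$ carry nothing.

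When Eqs.~(\ref{chiralbudget}) and (\ref{poynting}) are added, the uncontrolled quantity $\xi$ cancels and only its clipped value remains:
\begin{equation}
\dot V\le P-\av{\sigma E_\parallel^2+\xi_c\,\vec E\cdot\vec B}
\le P+\av{\bxi\,|E_\parallel|B-\sigma E_\parallel^2}\ .
\label{key}
\end{equation}
The last quadratic form is at most $\frac12\gamma\,(B^2+\epsilon E_\parallel^2)$ if its discriminant satisfies $\bxi^2\le\gamma(2\sigma+\epsilon\gamma)$. The smallest such rate is
\begin{equation}
\gamma=\frac{\bxi^2}{2\sigma}\quad(\epsilon=0)\ ,\qquad
\gamma=\sqrt{\sigma^2+\bxi^2}-\sigma\ \le\ \frac{\bxi^2}{2\sigma}\quad(\epsilon=1)\ .
\label{gamma}
\end{equation}
Since $\CE\le V$, we have $\dot V\le P+\gamma V$. Let
\begin{equation}
G(t)=\int_0^t\gamma\,dt'\ ,\qquad W(t)=\max_{0\le t'\le t}\int_0^{t'}P\,dt''\ ,
\end{equation}
so that $W\ge0$ is the largest net work done on the field up to time $t$. For $t'\le t$ we have $V(t')\le V(0)+W(t)+\int_0^{t'}\gamma V\,dt''$, and Gronwall's inequality yields
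\begin{equation}
V(t)\le\left[V(0)+W(t)\right]e^{G(t)}\ .
\label{family}
\end{equation}

This is a family of inequalities labeled by $\bxi(0)$. For $\bxi\equiv0$ it says that the field cannot gain more than the chiral energy and the work put in, which is the energy argument of Ref.~\cite{KRS}. The strongest statement about a weak seed comes from choosing $\bxi(0)=\max|\xi(\vec x,0)|$, for then $r=0$ initially. We conclude that \emph{every smooth solution of Eqs.~(\ref{maxwell})--(\ref{hyp}) obeys}
\begin{equation}
\boxed{\ \CE(t)\le\left[\CE(0)+W(t)\right]e^{G(t)}\ ,\qquad
G(t)\le\int_0^t\frac{\bxi^2}{2\sigma}\,dt'\ }
\label{main}
\end{equation}
\emph{where $\bxi$ solves Eq.~(\ref{threshold}) with $\bxi(0)=\max|\xi(\vec x,0)|$.}

For a plasma at rest $W=0$. For an unforced incompressible Navier--Stokes flow, $W$ cannot exceed the initial kinetic energy, so turbulence excited by the field itself adds nothing to the bound. The rate $\gamma$ is the energy growth rate of the fastest linear mode at $\xi=\bxi$. Nonlinear evolution therefore never outruns that rate, even though it is evaluated with the back-reaction left out.

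\subsection{Small chiral asymmetry and optimality}
\label{optimal}

For constant $\bxi$ the rate $\gamma$ is attained by the helical mode with $k=\bxi/2$. When $\bxi$ varies, no single mode stays at the fastest wavenumber, and one might expect that the bound could be improved. We now show that it cannot.

Take $\epsilon=0$, $\vec u=0$, $\vec J_c=\sigma\vec E$, and constant coefficients, with $\eta=1/\sigma$, $\chi=1/\lambda$ and a diffusion constant $D_5>0$:
\begin{equation}
\partial_t\vec B=-\nabla\times\vec E\ ,\quad
\vec E=\eta\,(\nabla\times\vec B-\xi\vec B)\ ,\quad
\partial_t\xi=D_5\nabla^2\xi+\lambda\vec E\cdot\vec B+s-\Gamma\xi\ .
\label{linearEOS}
\end{equation}
Fix any smooth history $S(t)\ge0$ and $\bxi(0)$ such that $\bxi>0$ on $(0,t_f]$, and let $\Lambda>0$ be an upper bound on $|\dot{\bxi}|$ there. We give the initial state and the source a ripple of relative size $0<\delta<1$,
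\begin{equation}
\xi(z,0)=\bxi(0)f(z)\ ,\qquad s=S(t)f(z)\ ,\qquad f=1-\delta+\delta\cos\kappa z\ .
\end{equation}
Since $|f|\le1$, Eq.~(\ref{main}) applies with the given $\bxi$. We take $\vec B$ to be transverse and to depend only on $z$ and $t$. The Lorentz force is then a gradient, so $\vec u=0$ also solves the incompressible equation of motion.

Consider first an infinitesimal seed. Then $\xi=a(t)+2c(t)\cos\kappa z$, where $a=(1-\delta)\bxi$ and $2\dot c=\delta S-2(\Gamma+D_5\kappa^2)c$. Comparison with Eq.~(\ref{threshold}) gives
\begin{equation}
c(t)\ge\tfrac12\,\delta\,\bxi(t)\,e^{-D_5\kappa^2t_f}\ .
\label{c}
\end{equation}
Write $B_x+iB_y=\sum_nb_ne^{-ik_nz}$ with $k_n=n\kappa$. The curl multiplies $b_n$ by $k_n$, so
\begin{equation}
\dot b_n=g_nb_n+\eta k_nc\,(b_{n-1}+b_{n+1})\ ,\qquad
g_n=\eta\left[\frac{a^2}{4}-\left(k_n-\frac a2\right)^2\right]\ .
\label{chain}
\end{equation}
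Start with $b_{n_0}=1$ for one $n_0\ge1$ and all other amplitudes zero. Because $k_0=0$, the amplitudes with $n\le0$ remain zero. For $n\ge1$ the couplings $\eta k_nc$ are nonnegative, so every term in the Duhamel series for $b_n$ is nonnegative. The series converges in $\ell^2$, since $\sup_n\eta k_n\exp\int_{t'}^tg_n$ has only an integrable singularity $(t-t')^{-1/2}$. Hence $b_n\ge0$, and we obtain a lower bound by keeping any one path through the modes.

We choose a path that follows the fastest wavenumber. Divide $[0,t_f]$ into $N$ equal intervals $I_j=[t_{j-1},t_j]$, and set
\begin{equation}
\kappa=\frac{\Lambda t_f}{2N}\ ,\qquad n_j=\left\lfloor\frac{a(t_j)}{2\kappa}\right\rfloor+1\ .
\end{equation}
Across one interval $a/2$ changes by at most $\kappa$. Therefore $|n_j-n_{j-1}|\le1$, and both $k_{n_{j-1}}$ and $k_{n_j}$ lie within $2\kappa$ of $a/2$ throughout $I_j$. Both modes have $g_n\ge g\equiv\eta(a^2/4-4\kappa^2)$ there. Keeping the term with no transition if $n_j=n_{j-1}$, and the term with one transition otherwise, we find
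\begin{equation}
b_{n_j}(t_j)\ge b_{n_{j-1}}(t_{j-1})\,\exp\left(\int_{I_j}g\,dt\right)\min\left(1,\ \eta\kappa\int_{I_j}c\,dt\right)\ .
\label{step}
\end{equation}
Let $\eta$ be large enough that $\frac12\eta\kappa\delta\int_{I_j}\bxi\,dt\ge1$ for every $j$. By Eq.~(\ref{c}) the last factor in Eq.~(\ref{step}) is then at least $e^{-D_5\kappa^2t_f}$. Multiplying the $N$ inequalities, and using $\CE(t_f)/\CE(0)\ge b_{n_N}^2(t_f)$, gives
\begin{equation}
\ln\frac{\CE(t_f)}{\CE(0)}\ \ge\ (1-\delta)^2G(t_f)-\eta\Lambda^2t_f^3\left(\frac{2}{N^2}+\frac{D_5}{2\eta N}\right)\ .
\label{lower}
\end{equation}
Now $G$ is itself proportional to $\eta$. At any fixed $D_5/\eta$, the right side can be brought as close to $G$ as we please, in ratio, by taking $\delta$ small, then $N$ large, and then $\eta$ large.

The same is true for a small finite seed. After $\vec B$ is rescaled by its initial amplitude $B_0$, Eq.~(\ref{linearEOS}) contains $B_0$ only through $\lambda B_0^2$. It is a semilinear parabolic system on a circle, and its nonlinear terms are smooth maps from $H^1$ to $L^2$. By the theorem on continuous dependence on parameters (Ref.~\cite{Henry}, Sec.~3.4), the solution exists on $[0,t_f]$ for small $B_0$ and converges in $H^1$ to the linear one. Thus \emph{for every pumping history, Eq.~(\ref{main}) becomes false if $G$ is multiplied by any constant smaller than one.}

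The ripple is essential. If $\xi=\bxi(t)$ is uniform, the best exponent for an infinitesimal seed is
\begin{equation}
\max_k\ 2\eta\int_0^{t_f}k(\bxi-k)\,dt=\frac{\eta}{2t_f}\left(\int_0^{t_f}\bxi\,dt\right)^2\ .
\end{equation}
By the Cauchy--Schwarz inequality this is less than $G(t_f)$ unless $\bxi$ is constant. For a freely decaying imbalance its maximum over $t_f$ is $2G(\infty)\max_x(1-e^{-x})^2/x\simeq0.81\,G(\infty)$. A uniform plasma with the same peak imbalance therefore does not give an upper limit on the growth.

\section{Time Evolution}

\subsection{Pumping against chirality flipping}

Let $\sigma$ and $\Gamma>0$ be constant, and let $\xit=\bxi(0)+\int_0^\infty S\,dt$ be the total imbalance supplied. The solution of Eq.~(\ref{threshold}) is $\bxi(0)e^{-\Gamma t}$ plus the convolution of $S$ with $e^{-\Gamma t}$. That kernel has $L^2$ norm $(2\Gamma)^{-1/2}$ and $L^1$ norm $1/\Gamma$. Young's inequality then gives, at all times,
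\begin{equation}
G\le\frac{\xit^2}{4\sigma\Gamma}\ ,\qquad\text{and, if }\bxi(0)=0,\qquad
G\le\frac{1}{2\sigma\Gamma^2}\int_0^\infty S^2dt\ .
\label{G}
\end{equation}

For a source that is constant over a time $t_0$, put $\gamma_0=\xit^2/4\sigma$. The two bounds combine into
\begin{equation}
G\le\frac{\gamma_0}{\Gamma}\,\min\left(1,\frac{2}{\Gamma t_0}\right)\ .
\label{GSB}
\end{equation}
The criterion for suppression proposed in Ref.~\cite{SB} is $\Gamma>\gamma_0/(1+p)$, with $p=\sqrt{\gamma_0t_0}$. When it holds, Eq.~(\ref{GSB}) gives $G<\min[1+p,\,2(1+1/p)^2]<4$. That criterion is thus a rigorous consequence of the full nonlinear equations. It remains valid for a source with any spatial profile, and Eq.~(\ref{G}) extends it to any time dependence.

For degenerate neutron star matter we take the transport coefficients used in Ref.~\cite{KRS},
\begin{equation}
\sigma\simeq10^{29}\,{\rm s}^{-1}\,\mu_{100}^{9/2}\,T_8^{-2}\ ,\qquad
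\Gamma^{-1}=\tau_m\simeq10^{-12}\,{\rm s}\ \mu_{100}^3\,T_8^{-1}\ ,
\end{equation}
where $\mu_{100}=\mu/100$~MeV and $T_8=T/10^8$~K. The temperature dependence of $\tau_m$ is that of the analytic expression quoted there. Writing $\xit=2\alpha\mu_5^{\rm tot}/\pi$, we find
\begin{equation}
G\lesssim\left(\frac{\mu_5^{\rm tot}}{\mu}\right)^2\times
\begin{cases}
1.2\ \mu_{100}^{1/2}\,T_8 & \text{for any history,}\\[2pt]
2.5\times10^{-12}\ \mu_{100}^{7/2}\ (1\,{\rm s}/t_0) & \text{for pumping over a time }t_0\ .
\end{cases}
\label{numbers}
\end{equation}
The second line does not depend on temperature. It shows that an imbalance of order $\mu$, supplied over a millisecond, multiplies the available energy by at most $1+O(10^{-9})$.

The first line covers the large imbalance left open in Ref.~\cite{KRS}, under the condition on flipping stated below Eq.~(\ref{cold}). Complete polarization corresponds to $\mu_5=2^{-2/3}\mu$, which for $\mu_{100}=T_8=1$ gives $e^G<1.7$. Like the estimates of Ref.~\cite{KRS}, this figure presumes a local conductivity. If $1/\xi$ is shorter than the electron mean free path, a kinetic treatment is needed \cite{Akamatsu} and Eq.~(\ref{ohm}) need not hold.

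\subsection{The inverse cascade at finite electron mass}

When $G\gg1$ a strong field can be generated, and we must ask on what scale. We address this in the standard homogeneous model \cite{Boyarsky,Hirono}, which is Eq.~(\ref{linearEOS}) with $\xi$ and $s$ uniform and $\vec E\cdot\vec B$ replaced by its average. Expand $\vec B$, taken to have zero mean, in eigenfields of the curl. Their eigenvalues $k$ have both signs, and their energies obey $\dot\CE_k=2\eta k(\xi-k)\CE_k$. As in Ref.~\cite{Hirono},
\begin{equation}
\CE_k(t)=\CE_k(0)\,e^{2\eta(kM-k^2t)}\ ,\qquad M(t)=\int_0^t\xi\,dt'\ .
\label{modes}
\end{equation}
Since $\langle\vec E\cdot\vec B\rangle=-\frac{d}{dt}\sum_k\CE_k/k$, the anomaly equation integrates to
\begin{equation}
\dot M=\xi(0)+\int_0^ts\,dt'-\Gamma M-\lambda\sum_k\CE_k(0)\,\frac{e^{2\eta(kM-k^2t)}-1}{k}\ .
\label{M}
\end{equation}

Each term of the sum increases with $M$, for either sign of $k$. At $M=0$ its magnitude is at most $\CE_k(0)\sqrt{2\eta t}$, because $1-e^{-x^2}\le|x|$. It follows that, whenever $M\ne0$,
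\begin{equation}
\frac{d|M|}{dt}\le F(t)-\Gamma|M|\ ,\qquad F(t)=\xit+\lambda\CE(0)\sqrt{2\eta t}\ .
\end{equation}
As $F$ is nondecreasing and $M(0)=0$, we have $|M|\le F/\Gamma$ at all times. Define
\begin{equation}
\ell=\frac{\xit}{\sigma\Gamma}\ ,\qquad \beta=\frac{\lambda\CE(0)}{\sigma\Gamma}\ ,\qquad x=|k|\sqrt{2\eta t}\ .
\end{equation}
The exponent in Eq.~(\ref{modes}) is then at most $2|k|\ell+2\beta x-x^2$. Maximizing over $x$, we find that \emph{for every seed spectrum, every source and all times}
\begin{equation}
\CE_k(t)\le\CE_k(0)\,\exp\left(2|k|\ell+\beta^2\right)\ .
\label{cascade}
\end{equation}
For the coefficients above, and a seed of rms strength $B_0$,
\begin{equation}
\ell\simeq2\times10^{-12}\,{\rm m}\ \frac{\mu_5^{\rm tot}}{\mu}\,\frac{T_8}{\mu_{100}^{1/2}}\ ,\qquad
\beta\simeq10^{-4}\left(\frac{B_0}{10^{15}\,{\rm G}}\right)^2\frac{T_8}{\mu_{100}^{7/2}}\ .
\end{equation}
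For $\beta\ll1$, no mode with wavelength much longer than $\ell$ is appreciably amplified, however strong the small-scale field becomes. The question raised in Ref.~\cite{KRS} therefore has a negative answer in this model.

Nor can a broad spectrum raise the saturation strength found there for one mode. Let $s=0$ and $\xi(0)=\xi_0>0$, and let the seed be weak in the sense that $h\equiv\lambda\sum_k\CE_k(0)/|k|\le\xi_0$. For $M\le0$, Eq.~(\ref{M}) gives $\dot M\ge\xi_0-h\ge0$, so $M$ is never negative. Modes with $k<0$ then stay below their initial energies, and their terms in the sum are nonnegative. Equation~(\ref{M}) thus implies
\begin{equation}
\lambda\sum_{k>0}\frac{\CE_k}{k}\le\xi_0+h-\xi\ .
\end{equation}
Let $\CE_+=\sum_{k>0}\CE_k$ and $\bar k=\sum_{k>0}k\CE_k/\CE_+$. By convexity, $\sum_{k>0}\CE_k/k\ge\CE_+/\bar k$ and $\sum_{k>0}k^2\CE_k\ge\bar k^2\CE_+$. The second inequality shows that $\dot\CE_+\ge0$ requires $\xi\ge\bar k$. At any such time, the first gives $\lambda\CE_+\le\bar k\,(\xi_0+h-\bar k)\le(\xi_0+h)^2/4$. Hence
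\begin{equation}
\CE(t)\le\CE(0)+\frac{(\xi_0+h)^2}{4\lambda}\ .
\end{equation}
For a vanishing seed this reads $\av{B^2}\le\mu^2\mu_5^2(0)/2\pi^2$. The single-mode value of Ref.~\cite{KRS}, which is half of the initial chiral energy, is the maximum over all spectra.

\section{Conclusions}

We constructed an effective potential for the chiral plasma instability that applies to arbitrary fields, flows and chiral charge distributions. Chirality below the threshold $\bxi$ drives growth no faster than the linear rate at $\bxi$, and chirality above it can only return energy taken from the field. The result is the bound (\ref{main}), whose exponent depends only on the initial imbalance, the sources, the flipping rate and the conductivity. The exponent is optimal for every pumping history, and it is approached by a weakly inhomogeneous plasma. Within local transport theory, spatial gradients, turbulence and inverse cascades therefore cannot rescue the instability when $G$ is small, as it is in neutron stars pumped on hydrodynamic or slower timescales.

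The bound concerns where the energy comes from. It does not exclude a dynamo powered by convection or rotation, whose work appears in $W$. Neither does it exclude a redistribution of existing magnetic energy by the anomaly, such as that studied in Ref.~\cite{Dehman}. The limit (\ref{cascade}) on the length scale is proved only for a uniform plasma at rest. When $G\gg1$, flows can carry helicity to larger scales \cite{Brandenburg,SB}, and a comparable limit on the scale in that regime remains to be found.

\end{document}
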